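\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[subsection]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{intthm}{Theorem}
\renewcommand{\theintthm}{\Alph{intthm}}
\theoremstyle{definition}
\newtheorem{defi}[lemma]{Definition}
\newtheorem{rema}[lemma]{Remark}

\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\crs}{\mathrm{cr}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\FL}{\mathrm{FL}}
\newcommand{\Pic}{\mathrm{Pic}}
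\newcommand{\cEnd}{\mathcal{E}nd}
\newcommand{\cHom}{\mathcal{H}om}

\begin{document}

\title[Frobenius-invariant liftings of indigenous bundles]{Frobenius-invariant liftings \\ of non-ordinary indigenous bundles \\ and $2$-adic Teichm\"uller theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Mochizuki's $p$-adic Teichm\"uller theory lifts a curve of odd characteristic $p$, equipped with an ordinary nilpotent indigenous bundle, to a $p$-adic curve with a Frobenius-invariant indigenous bundle. We construct such liftings for $p=2$, and for admissible bundles that are not ordinary, by allowing the base ring to ramify. In particular, a general curve of genus $g>1$ over a finite field of characteristic $2$ has a lifting on which some indigenous bundle carries a Frobenius structure, although no ordinary nilpotent bundle of admissible type exists in that characteristic. For every prime $p$ we give an exact formula for the number of Frobenius-invariant liftings. The proof shows that they are the points of a reduced finite flat complete intersection over a Witt ring, whose special fiber is described by the Cartier operator.
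\end{abstract}

\maketitle
\footnotetext{2020 {\it Mathematics Subject Classification}: Primary 14H10, Secondary 14F30, 14G17.}
\footnotetext{Key words: $p$-adic Teichm\"uller theory, indigenous bundle, canonical lifting, $F$-isocrystal, characteristic two.}
\tableofcontents

\section*{Introduction}

This paper extends the construction of canonical liftings in S.~Mochizuki's {\it $p$-adic Teichm\"uller theory} (cf.~\cite{Mzk1}, \cite{Mzk2}) to two cases that the theory leaves open: the prime $p=2$, and admissible bundles that are not ordinary.

An {\it indigenous bundle} on a curve of genus $g>1$ is a flat bundle of rank two with a line subbundle whose Kodaira--Spencer map is an isomorphism (cf.~\cite{Gun} and \S\,\ref{ss:ind}). Over the complex numbers it defines a projective structure. The one given by Fuchsian uniformization has real monodromy, so its local system is invariant under complex conjugation. The $p$-adic counterpart of this property is invariance under Frobenius. Y.~Ihara studied it in connection with congruence relations on Shimura curves (cf.~\cite{Iha}). The resulting uniformization problem is the following: {\it given a curve in characteristic $p$, find a lifting to characteristic zero that carries a Frobenius-invariant indigenous bundle.}

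We recall what is known. Let $p$ be odd. An indigenous bundle in characteristic $p$ is {\it nilpotent admissible} if its $p$-curvature is nilpotent and nowhere zero. On a fixed curve, the projectivizations of these bundles are the points of a finite scheme, and the reduced points are called {\it ordinary}. Mochizuki proved that a curve with an ordinary nilpotent indigenous bundle has a canonical lifting to the Witt ring, on which the bundle is isomorphic to its {\it renormalized Frobenius pull-back} (cf.~\cite{Mzk1}, Chap.\,III, Theorem 2.8). The generalized theory of \cite{Mzk2} allows other patterns of Frobenius invariance, and constructs canonical liftings for odd $p$ under corresponding ordinariness hypotheses. G.~Lan, M.~Sheng, Y.~Yang and K.~Zuo gave a second construction by Higgs--de Rham flows, again for odd $p$ and ordinary bundles (cf.~\cite{LSYZ}). These constructions pass from one power of $p$ to the next by inverting a Frobenius-linear map, and ordinariness is the condition that the map be invertible.

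Two recent papers treat neighboring questions without an ordinariness hypothesis. T.~Abe and H.~Yu describe the irreducible Frobenius-invariant connections on a fixed lifting as the nondegenerate fixed points of a self-map of a rigid moduli space (cf.~\cite{AY}). These connections need not be indigenous. D.~Xu and X.~Zhu attach a representation of the geometric fundamental group to the uniformizing Higgs bundle of any $p$-adic curve (cf.~\cite{XZ}). Their construction involves no Frobenius structure. For $p=2$ and for non-ordinary bundles, we know of no earlier solution of the problem above, except on special curves, such as Shimura curves, where the bundle comes from geometry.

Let $X$ be a proper, smooth, geometrically connected curve of genus $g>1$ over $\bF_q$, where $q=p^f$, and let $J$ be its Jacobian. Our first result solves the problem for a general curve in characteristic two.

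\begin{intthm}\label{thmA}
Let $p=2$, and let $\gamma$ be the $2$-rank of $J$. Suppose that $X\otimes\overline{\bF}_q$ has a nonzero regular differential of the form $d\log h$, all of whose zeros have order exactly two. Then $X$ lifts to a curve $\cX$ over the ring of integers of a finite extension of $\bQ_2$ that carries an indigenous bundle $\cV$ such that $\cV[1/2]$ is a convergent $F$-isocrystal for the $q$-power Frobenius. At least
\[
q^{\,2g-1-\gamma}\cdot\#J(\bF_q)
\]
pairwise non-isomorphic isocrystals arise in this way.

The hypothesis holds on a dense open substack of $\cM_g\otimes\bF_2$, for every ordinary hyperelliptic curve, and for every curve of genus two with $\gamma>0$.
\end{intthm}

In characteristic two every nilpotent admissible bundle has multiplicity at least $2^{g-1}$ (cf.~Proposition \ref{p:two}), so none is ordinary. Theorem \ref{thmA} therefore requires a lifting theorem for non-ordinary bundles, which we prove for all primes at once. Write $X_i$ for the $i$-th Frobenius twist of $X$, where $i\in\bZ/f\bZ$. A {\it Frobenius-invariant lifting} of $X$ is a family $(\cX_i,\cV_i)_i$, where $\cX_i$ lifts $X_i$ and $\cV_i$ is an indigenous bundle on $\cX_i$ isomorphic to the renormalized Frobenius pull-back of $\cV_{i+1}$ (cf.~Definition \ref{d:lift}). We encode a nilpotent admissible bundle by its {\it Hasse differential} $H$ (cf.~Definition \ref{d:hasse}) and write $m(H)$ for its multiplicity. We also use an integer $e(H)$, which is $1$ for odd $p$ and is the power of two defined in \S\,\ref{ss:two} for $p=2$.

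\begin{intthm}[cf.~Theorem \ref{t:main}]\label{thmB}
Let $p$ be any prime. The number of Frobenius-invariant liftings of $X$ over $\overline{\bZ}_p$ is exactly
\[
\#J(\bF_q)\cdot\Bigl(\sum_H m(H)\,e(H)\Bigr)^{f},
\]
where $H$ runs over the Hasse differentials on $X\otimes\overline{\bF}_q$. Every $H$, ordinary or not, comes from such a lifting. For odd $p$, a lifting is determined by the isocrystal $\cV_0[1/p]$.
\end{intthm}

The factor $\#J(\bF_q)$ appears because we work with vector bundles in place of projective bundles; this is what keeps the deformation theory regular at $p=2$. The results have two limits. We do not show that every curve has a Hasse differential. Also, our liftings may be ramified, and we do not attach to them crystalline representations of the fundamental group, as Mochizuki does in the ordinary case.

Here is an outline of the proof. We impose the equation of Frobenius invariance on a universal deformation. For each $i$ this gives $8g-6$ equations in $8g-6$ unknowns. Modulo $p$ the renormalized pull-back forgets most of the connection, and we identify the resulting quotient with a local ring of an explicit finite scheme. For $p=2$ the Taylor series leaves an extra quadratic term modulo $p$, but it only introduces an \'etale equation of Artin--Schreier type. The ring of solutions is therefore finite and flat over the Witt ring. This way of deducing flatness from finiteness and a count of equations is familiar from Galois deformation theory (cf.~\cite{dJ}). Finally, the ring is reduced. For this we combine purity, used as in \cite{AY}, with an integral form of the local injectivity of the monodromy map for projective structures (cf.~\cite{Hej}).

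The Appendix contains the general facts on crystalline pull-backs and deformations that we use, in a form valid for $p=2$.

\section{Indigenous bundles and Hasse differentials}

This section defines the objects in Theorems \ref{thmA} and \ref{thmB} and ends with the precise statement of the main theorem. We fix a prime $p$ and an integer $g>1$, and put $N:=3g-3$.

\subsection{Curves and their liftings}\label{ss:curves}

A {\bf curve} is proper and smooth with geometrically connected fibers of genus $g$. Its relative cotangent and tangent sheaves are denoted by $\omega$ and $\cT$. If $x$ is an \'etale coordinate, then $\partial$ denotes $d/dx$.

Let $X$ be a curve over $\bF_q$. We write $F:X_i\to X_{i+1}$ for the relative Frobenius morphisms. Their $f$-fold composite is the $q$-power Frobenius $F_q$. When only one step is involved we write $F:X\to X'$, and objects on $X'$ carry a prime. We extend scalars to a finite field $k\supseteq\bF_q$, to be enlarged when convenient, and put $W:=W(k)$.

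A {\bf coefficient ring} is a $p$-torsion-free complete Noetherian local $W$-algebra $B$ with finite residue field. Its maximal ideal is $\fm_B$. In local arguments, curves over $B$ are regarded as $\fm_B$-adic formal schemes.

Fix a universal deformation of each $X_i$ over $W(\bF_q)[[t_1,\dots,t_N]]$. For $u\in B^N$, let
\[
X_i[u]
\]
be its pull-back by $t\mapsto pu$. The map $u\mapsto X_i[u]$ is a bijection from $B^N$ to the set of liftings of $X_i$ over $B$ whose reduction modulo $p$ is the trivial deformation. The Kodaira--Spencer map of the universal deformation is a linear isomorphism
\[
\xi:\bA^N\longrightarrow H^1(X_i,\cT).
\]
Modulo $p^2$, the liftings $X_i[u]$ and $X_i[0]$ differ by the class $\xi(u)\in H^1(X_i,\cT)\otimes B/p$.

\subsection{Indigenous bundles}\label{ss:ind}

A {\bf flat bundle} on a curve is a vector bundle with a connection $\nabla$ relative to the base. An {\bf oper} is a flat bundle $\cV$ of rank two having a line subbundle $\cL$ such that the map $\cL\to\omega\otimes\cV/\cL$ induced by $\nabla$ is an isomorphism. Equivalently, $(e,\nabla_\partial e)$ is a frame of $\cV$ for every local frame $e$ of $\cL$. An {\bf indigenous bundle} is an oper of degree zero; in this case $\deg\cL=g-1$. For an oper we have
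\begin{equation}\label{e:KS}
\cHom(\cL,\cV/\cL)\cong\cT.
\end{equation}

Let $\cV$ and $\widetilde{\cV}$ be opers of the same degree. Then $\cHom(\cL,\widetilde{\cV}/\widetilde{\cL})$ has negative degree, so every morphism $\cV\to\widetilde{\cV}$ maps $\cL$ into $\widetilde{\cL}$. In particular $\cL$ is unique; we call it the {\bf Hodge line}. A horizontal morphism is determined by its restriction to $\cL$, and it is an isomorphism if that restriction is. This proves the following.

\begin{lemma}\label{l:simple}
Every horizontal endomorphism of an indigenous bundle is a scalar. Over a field, a nonzero horizontal morphism between indigenous bundles is an isomorphism.
\end{lemma}

\subsection{FL-bundles and Hasse differentials}\label{ss:FL}

Let $A$ be an Artinian local $k$-algebra. We work on $X_A$. A pull-back by $F$ always carries its canonical connection. We identify $F^*\cT'$ with $\omega^{-p}$, so that $\tau:=dx^{-p}$ is a horizontal frame. The Cartier operator gives a map
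\[
C:F_*(\omega\otimes F^*\cT')\longrightarrow\omega'\otimes\cT'=\cO_{X'_A},
\qquad F^*C(c\,dx\otimes\tau)=-\partial^{p-1}c.
\]

Following \cite{Mzk1}, Chap.\,II, \S\,1, with a fixed normalization, we define an {\bf FL-bundle} to be an extension of flat bundles
\[
0\longrightarrow F^*\cT'\longrightarrow\cG\longrightarrow\cO\longrightarrow0
\]
such that $C(\nabla\epsilon)=1$ for every local lift $\epsilon$ of $1$. The Cartier isomorphism yields an exact sequence
\[
0\to H^1(X'_A,\cT')\to H^1_{\mathrm{dR}}(X_A,F^*\cT')\xrightarrow{\;C\;}A\to0,
\]
and FL-bundles are classified by the fiber over $1$. Since $H^0(\omega^{1-p})=0$, the middle term injects into $H^1(X_A,F^*\cT')$. Hence FL-bundles are classified by the $A$-points of an affine subspace
\[
\FL_X\subseteq H^1(X,F^*\cT'),
\]
which is a torsor under $H^1(X',\cT')$ acting through $F^*$. We write $[\cG]$ for the class of $\cG$.

\begin{defi}\label{d:hasse}
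A {\bf Hasse differential} over $A$ is a pair $(H,D)$, where $D\subseteq X_A$ is an effective Cartier divisor \'etale over $A$ and $H\in H^0(X_A,\omega^{p-1})$, such that
\[
\mathrm{div}(H)=2D,\qquad C(H^{-1})=1\ \text{ on }X_A\setminus D.
\]
If $H=a\,dx^{p-1}$, the second condition reads $\partial^{p-1}(a^{-1})=-1$. We usually denote the pair by $H$. Over a field, $H$ determines $D$.
\end{defi}

For odd $p$, descriptions of nilpotent admissible bundles by the Cartier operator appear in \cite{BW} and \cite{Hos}. We need the following version, which holds for all $p$ and over Artinian rings.

\begin{prop}\label{p:hasse}
There is a bijection $H\mapsto\cG_H$, functorial in $A$, from the set of Hasse differentials to the set of classes of FL-bundles that are opers. The Hodge line $\cL$ of $\cG_H$ is isomorphic to $\cO(-D)$. If $H=a\,dx^{p-1}$, then
\begin{equation}\label{e:pcurv}
\nabla_\partial^{2p}=0,\qquad
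\nabla_\partial^{p}e\equiv-a\,\nabla_\partial e\pmod{\cL}\quad\text{for }e\in\cL .
\end{equation}
The formulas \eqref{e:pcurv} also hold for $F^*\cM\otimes\cG_H$, for any line bundle $\cM$ on $X'_A$.
\end{prop}

\begin{proof}
Let $\cG$ be an FL-bundle that is an oper. Let $e$ be a local frame of its Hodge line, and let $h\in\cO$ be the image of $e$. The image of $\nabla_\partial e$ is $\partial h$, so $h$ and $\partial h$ generate the unit ideal. Hence $h$ defines a divisor $D$ \'etale over $A$, and $\cL\cong\cO(-D)$. Outside $D$, the section $\epsilon:=e/h$ is the unique lift of $1$ in $\cL$. We have
\[
\nabla_\partial\epsilon=h^{-2}\bigl(h\nabla_\partial e-(\partial h)e\bigr),
\]
and the expression in parentheses is a frame of $F^*\cT'$. Thus $\nabla\epsilon=H^{-1}$ for a Hasse differential $(H,D)$.

Conversely, let $(H,D)$ be given. Outside $D$ we must take $\cG=\cO\epsilon\oplus F^*\cT'$ with $\nabla\epsilon=H^{-1}$. Near a point of $D$, choose a local equation $x$ of $D$ as coordinate. Then $\cG$ must have the frame $(x\epsilon,\nabla_\partial(x\epsilon))$, which proves uniqueness. For existence, write $a^{-1}=x^{-2}w$ with $w$ a unit. We have $\partial^{p-1}x^{-2}=0$ and $\partial^{p-1}x^{-1}=-x^{-p}$. So the regularity of $\partial^{p-1}(a^{-1})$ implies that $\partial w$ vanishes on $D$. Put
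\[
\epsilon_D:=\nabla_\partial(x\epsilon)=\epsilon+x^{-1}w\tau .
\]
Then $x\epsilon=x\epsilon_D-w\tau$, so $(x\epsilon,\epsilon_D)$ and $(\tau,\epsilon_D)$ generate the same module. Moreover $\nabla_\partial\epsilon_D=x^{-1}(\partial w)\tau$ is regular. This module is therefore an FL-bundle and an oper.

The operator $\nabla_\partial^p$ is $\cO$-linear. It kills $\tau$ and sends $\epsilon$ to $-\tau=-a\nabla_\partial\epsilon$. This gives \eqref{e:pcurv} outside $D$, and hence everywhere. The last assertion holds because $F^*\cM$ has horizontal local frames.
\end{proof}

Hasse differentials are the points of a locally closed subscheme
\[
Z_X\subseteq H^0(X,\omega^{p-1})\times\mathrm{Sym}^{(p-1)(g-1)}X .
\]

\begin{lemma}\label{l:finite}
The scheme $Z_X$ is finite.
\end{lemma}

\begin{proof}
Multiplying $C(H^{-1})=1$ by the Frobenius twist $H^{(p)}$ of $H$ gives $H^{(p)}=C(H^{p-1})$. If $c_j$ are the coordinates of $H$ in a basis, this expresses each $c_j^p$ as a form of degree $p-1$ in these coordinates. Such a system has finitely many solutions over $\overline{k}$, and each determines $D$.
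\end{proof}

For $H\in Z_X(\overline{k})$, let $m(H)$ be the length of the local ring of $Z_X\otimes\overline{k}$ at $H$.

\begin{rema}
If $[\cG_H]$ is moved to first order by $\eta\in H^1(X',\cT')$, then the obstruction to deforming the Hodge line is $\pm H\cdot F^*\eta\in H^1(X,\cT)$; this follows from \eqref{e:KS} and the relation $\tau=a\nabla_\partial\epsilon$. So $m(H)=1$ if and only if $\eta\mapsto H\cdot F^*\eta$ is bijective. For odd $p$, the projectivizations of the $\cG_H$ are the nilpotent admissible indigenous bundles, and this bijectivity is ordinariness (cf.~\cite{Mzk1}, Chap.\,II, Proposition 2.5 and Definition 3.1). We use the same terms for $p=2$.
\end{rema}

\subsection{Hasse differentials in characteristic two}\label{ss:two}

Let $p=2$. The condition on $H=a\,dx$ is now $\partial a=a^2$. Over $\overline{k}$ it says that $H$ is logarithmic, and it forces every zero of $H$ to have even order. So the Hasse differentials over $\overline{k}$ are exactly the differentials in Theorem \ref{thmA}.

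The rule $\eta\mapsto\eta+H\eta^2$ is an additive endomorphism of the sheaf $\cT$. It induces an endomorphism of the vector group $H^1(X,\cT)\otimes\overline{k}$ whose differential is the identity, and which is therefore an \'etale isogeny. We define $e(H)$ to be its degree. For odd $p$ we put $e(H):=1$.

\begin{prop}\label{p:two}
Let $p=2$, and let $\gamma$ be the $2$-rank of the Jacobian of $X$.
\begin{itemize}
\item[(i)] Every Hasse differential satisfies $m(H)=2^{2g-1-\gamma}$.
\item[(ii)] A Hasse differential exists over $\overline{k}$ if $X$ is ordinary and hyperelliptic, if $g=2$ and $\gamma>0$, or if $X$ lies in a certain dense open substack of $\cM_g\otimes\bF_2$.
\end{itemize}
\end{prop}

\begin{proof}
We work over $\overline{k}$.

(i) The equation $H^{(2)}=C(H)$ defines a subgroup scheme $G\subseteq H^0(X,\omega)$ of order $2^g$. It has $2^\gamma$ points, so each of its local rings $A$ has length $2^{g-\gamma}$. Take the local ring at the given differential, and consider the universal solution $a\,dx$ over it. At each of the $g-1$ zeros, Weierstrass preparation gives $a=w\cdot(x^2+cx+b)$ in $A[[x]]$, with $w$ a unit and $b,c\in\fm_A$. From $\partial a=a^2$ we get $wc\in(x^2+cx+b)$, so $c=0$. The divisor $x=\beta$ is then half of $\mathrm{div}(a)$ if and only if $\beta^2=b$. Hence the local ring of $Z_X$ is free of rank $2^{g-1}$ over $A$.

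(ii) If $g=2$, every nonzero regular logarithmic differential has a single double zero. An ordinary hyperelliptic curve has an equation
\[
y^2+y=\sum_{j=0}^{g}\frac{c_j}{x-a_j},
\]
with the $a_j$ distinct and the $c_j$ nonzero. Let $P_j$ be the point above $a_j$. The different of $x$ is $2\sum_jP_j$, so $d\log\bigl((x-a_0)/(x-a_1)\bigr)$ has divisor $2\sum_{j\geq2}P_j$.

Over the ordinary locus of $\cM_g\otimes\bF_2$, the nonzero points of $G$ form a finite \'etale cover. Having no zero of order greater than two is an open condition on this cover, and we have just seen that it is satisfied somewhere. Its image is a nonempty open substack of the irreducible stack $\cM_g\otimes\bF_2$.
\end{proof}

\subsection{Renormalized Frobenius pull-back}\label{ss:ren}

The following construction is due to Mochizuki for odd $p$ (cf.~\cite{Mzk1}, Chap.\,III, Definition 2.4). We check that it makes sense for every $p$.

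Let $B$ be a coefficient ring, and let $\cX=X[v]$ and $\cX'=X'[u]$ with $u,v\in B^N$. Then $F$ is a morphism between their reductions modulo $p$. Let $\cV'$ be an indigenous bundle on $\cX'$ with Hodge line $\cL'$. Assume that $\cV'$ is {\bf residually nilpotent}, that is, its reduction modulo $\fm_B$ has nilpotent $p$-curvature. The crystalline pull-back $F^*_\crs\cV'$ is glued from the pull-backs $\phi_\alpha^*\cV'$ by local lifts $\phi_\alpha$ of $F$ (cf.~\S\,\ref{ss:crys}).

Consider the lattices $\phi_\alpha^*\cV'+p^{-1}\phi_\alpha^*\cL'$. If $x'$ is a coordinate on $\cX'$ and $e$ is a frame of $\cL'$, they have frames
\[
\epsilon_1^\alpha:=p^{-1}\phi_\alpha^*e,\qquad \epsilon_0^\alpha:=\phi_\alpha^*(\nabla_{\partial'}e).
\]
Put $\zeta_\alpha:=p^{-1}d\phi_\alpha^*x'$ and $z_{\alpha\beta}:=p^{-1}(\phi_\beta^*x'-\phi_\alpha^*x')$. Both are integral. We have
\begin{equation}\label{e:conn}
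\nabla\epsilon_1^\alpha=\zeta_\alpha\otimes\epsilon_0^\alpha,\qquad
\nabla\epsilon_0^\alpha=p\,\zeta_\alpha\otimes\phi_\alpha^*(\nabla_{\partial'}^2e),
\end{equation}
and the gluing \eqref{e:taylor} gives
\begin{equation}\label{e:glue}
\begin{aligned}
\epsilon_1^\beta&=\epsilon_1^\alpha+\sum_{n\geq1}\frac{p^{n-1}}{n!}\,z_{\alpha\beta}^n\,\phi_\alpha^*(\nabla_{\partial'}^ne),\\
\epsilon_0^\beta&=\epsilon_0^\alpha+p\sum_{n\geq1}\frac{p^{n-1}}{n!}\,z_{\alpha\beta}^n\,\phi_\alpha^*(\nabla_{\partial'}^{n+1}e).
\end{aligned}
\end{equation}
Since $p^{n-1}/n!\in\bZ_p$ for every prime $p$, the lattices glue to a flat bundle
\[
\bF^*\cV'\supseteq F^*_\crs\cV'
\]
on $\cX$, the {\bf renormalized Frobenius pull-back}. The inclusion is an equality after inverting $p$. The construction commutes with change of coefficient ring.

\subsection{Statement of the main theorem}

\begin{defi}\label{d:lift}
A {\bf Frobenius-invariant lifting} of $X$ over a coefficient ring $B$ is a family $(\cX_i,\cV_i)_{i\in\bZ/f\bZ}$ such that, for each $i$:
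\begin{itemize}
\item[$\bullet$] $\cX_i=X_i[u_i]$ for some $u_i\in B^N$;
\item[$\bullet$] $\cV_i$ is a residually nilpotent indigenous bundle on $\cX_i$, taken up to isomorphism;
\item[$\bullet$] $\bF^*\cV_{i+1}$ is isomorphic to $\cV_i$ as a flat bundle.
\end{itemize}
A Frobenius-invariant lifting over $\overline{\bZ}_p$ is one over the ring of integers $\cO_K$ of a finite extension $K\subseteq\overline{\bQ}_p$ of $W[1/p]$, up to enlarging $K$.
\end{defi}

The first condition is needed for the relative Frobenius morphisms to exist modulo $p$. Indeed, suppose that $\cX_{i+1}\otimes B/p$ is the Frobenius twist of $\cX_i\otimes B/p$ for all $i$. Then the deformation parameters satisfy $t=t^q$ in $B/p$, so they vanish there.

We say that a lifting over $\overline{\bZ}_p$ has {\bf type} $(H_i)_i\in\prod_iZ_{X_i}(\overline{k})$ if the special fiber of each $\cV_i$ has the form $F^*\cM\otimes\cG_{H_i}$. By \eqref{e:pcurv}, the special fiber determines $H_i$.

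\begin{thm}\label{t:main}
Let $p$ be any prime, and let $X$ be a curve over $\bF_q$ with Jacobian $J$.
\begin{itemize}
\item[(i)] Every Frobenius-invariant lifting of $X$ over $\overline{\bZ}_p$ has a type. For each $(H_i)_i\in\prod_iZ_{X_i}(\overline{k})$, the number of liftings of that type is
\[
\#J(\bF_q)\cdot\prod_im(H_i)\,e(H_i).
\]
\item[(ii)] For each such lifting, $\cV_0[1/p]$ is the realization on $\cX_0$ of an absolutely irreducible convergent isocrystal on $X$ that admits a Frobenius structure for $F_q$.
\item[(iii)] Liftings of different types give non-isomorphic isocrystals. The liftings of type $(H_i)_i$ give at least $\#J(\bF_q)\cdot\prod_im(H_i)$ pairwise non-isomorphic isocrystals.
\end{itemize}
\end{thm}

\section{Deformation rings of Frobenius-invariant liftings}

In this section we construct rings that classify Frobenius-invariant liftings, compute them modulo $p$, and deduce that they are finite and flat over $W$.

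\subsection{Reduction of the renormalized pull-back modulo $p$}

Keep the notation of \S\,\ref{ss:ren}. Modulo $p$, the sections $z_{\alpha\beta}\cdot F^*\partial'$ form a cocycle. Its class
\[
z\in H^1(X,F^*\cT')\otimes B/p
\]
is the obstruction to lifting $F$ modulo $p^2$. We have $C(\zeta_\alpha)=dx'$ modulo $p$ and $\zeta_\beta-\zeta_\alpha=dz_{\alpha\beta}$ (cf.~\cite{DI}, proof of Theorem 2.1), so $z$ is a point of $\FL_X$. Let $z_0\in\FL_X(k)$ be its value for $u=v=0$.

A change in the lifting of the target changes the obstruction by the pull-back of the corresponding class. A change in the lifting of the source changes it by the image of the corresponding class under $dF=0$. So, with a suitable choice of sign for $\xi$,
\begin{equation}\label{e:z}
z=z_0+F^*\xi(u).
\end{equation}

For an Artinian local $k$-algebra $A$, a point $H'\in Z_{X'}(A)$ and $u\in A^N$, define
\[
\lambda_{H'}(u):=
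\begin{cases}
z_0+F^*\xi(u)&\text{if $p$ is odd},\\[1mm]
z_0+(F^*H')\,z_0^2+F^*\bigl(\xi(u)+H'\xi(u)^2\bigr)&\text{if $p=2$}.
\end{cases}
\]
Here squares are taken on \v{C}ech cocycles. For $p=2$, the cocycle $(F^*H')z_0^2$ consists of horizontal sections of $F^*\cT'$, so its class lies in $F^*H^1(X'_A,\cT')$. Thus $\lambda_{H'}(u)\in\FL_X(A)$ in both cases. The resulting morphism
\begin{equation}\label{e:lambda}
Z_{X'}\times\bA^N\longrightarrow Z_{X'}\times\FL_X,\qquad (H',u)\longmapsto(H',\lambda_{H'}(u))
\end{equation}
is \'etale, because its differential in $u$ is $F^*\circ\xi$. Each of its geometric fibers above $H'$ has $e(H')$ points.

\begin{prop}\label{p:red}
Let $B/p\to A$ be a local homomorphism to an Artinian local ring.
\begin{itemize}
\item[(i)] We have $(\bF^*\cV')_A\cong F^*\cL'_A\otimes\cG$ for a canonically determined FL-bundle $\cG$ on $X_A$.
\item[(ii)] If $\cV'_A\cong F^*\cM\otimes\cG_{H'}$ for a line bundle $\cM$ and some $H'\in Z_{X'}(A)$, then $[\cG]=\lambda_{H'}(u)$.
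\end{itemize}
\end{prop}

\begin{proof}
(i) By \eqref{e:conn} and \eqref{e:glue}, the sections $\epsilon_0^\alpha$ span a horizontal line subbundle modulo $p$. It is the image of $F^*_\crs\cV'$, and it is identified with $F^*(\cV'/\cL')=F^*\cL'\otimes F^*\cT'$. The quotient is identified with $F^*\cL'$ by $\epsilon_1^\alpha\mapsto F^*e$. By \eqref{e:conn}, both carry their canonical connections. After we twist by $(F^*\cL')^{-1}$, the section $\epsilon_1^\alpha$ becomes a lift of $1$ with derivative $\zeta_\alpha\otimes F^*\partial'$. The Cartier operator sends this derivative to $1$.

(ii) The subbundles $p^{-1}\phi_\alpha^*\cL'$ give local splittings of the extension. So $[\cG]$ is represented by the differences $\epsilon_1^\beta-\epsilon_1^\alpha$ in \eqref{e:glue}. If $p$ is odd, then $p$ divides $p^{n-1}/n!$ for $n\geq2$. Hence $[\cG]=z$, and we conclude by \eqref{e:z}.

Let $p=2$, and write $H'=a\,dx'$. The terms with $n\geq4$ vanish over $A$ by \eqref{e:pcurv}. The term with $n=3$ has coefficient $4/6$, so it also vanishes. The term with $n=2$ has coefficient $1$. Since $\phi_\alpha^*e=2\epsilon_1^\alpha$ is zero over $A$, the congruence in \eqref{e:pcurv} gives $\phi_\alpha^*(\nabla_{\partial'}^2e)=(F^*a)\,\epsilon_0^\alpha$. Therefore
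\[
\epsilon_1^\beta-\epsilon_1^\alpha=\bigl(z_{\alpha\beta}+(F^*a)\,z_{\alpha\beta}^2\bigr)\epsilon_0^\alpha,
\]
that is, $[\cG]=z+(F^*H')z^2$. The right-hand side is induced by an additive endomorphism of the sheaf $F^*\cT'$. Substituting \eqref{e:z} gives $\lambda_{H'}(u)$.
\end{proof}

\subsection{The residual scheme}\label{ss:Y}

Let
\[
Y\subseteq\prod_{i\in\bZ/f\bZ}\bigl(Z_{X_i}\times\bA^N\times\Pic^{g-1}(X_i)\bigr)
\]
be the closed subscheme of families $((H_i,D_i),u_i,\cL_i)_i$ satisfying, for all $i$,
\begin{align}
\lambda_{H_{i+1}}(u_{i+1})&=[\cG_{H_i}],\label{e:Y1}\\
\cL_i&\cong F^*\cL_{i+1}\otimes\cO(-D_i).\label{e:Y2}
\end{align}

\begin{lemma}\label{l:Y}
The scheme $Y$ is finite. For each $(H_i)_i\in\prod_iZ_{X_i}(\overline{k})$, the equations \eqref{e:Y1} have exactly $\prod_ie(H_i)$ solutions $(u_i)_i$ over $\overline{k}$. For each solution, the lengths of $Y\otimes\overline{k}$ at the points with these coordinates $(H_i,u_i)_i$ add up to $\#J(\bF_q)\cdot\prod_im(H_i)$.
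\end{lemma}

\begin{proof}
Put $Z:=\prod_iZ_{X_i}$, which is finite by Lemma \ref{l:finite}. Since \eqref{e:lambda} is \'etale, the equations \eqref{e:Y1} define an \'etale $Z$-scheme with $\prod_ie(H_i)$ points above $(H_i)_i$.

Now consider the morphism
\[
\prod_i\Pic^{g-1}(X_i)\longrightarrow\prod_i\Pic^{(p-1)(g-1)}(X_i),\qquad
(\cL_i)_i\longmapsto(F^*\cL_{i+1}\otimes\cL_i^{-1})_i .
\]
It is a translate of an endomorphism of $\prod_i\Pic^0(X_i)$ whose kernel is isomorphic to the kernel of $F_q^*-1$ on $\Pic^0(X)$. The endomorphism $F_q^*$ is dual to the Frobenius endomorphism of $J$. So this kernel is a finite group scheme of order $\#J(\bF_q)$. Hence the equations \eqref{e:Y2} define a finite flat $Z$-scheme of degree $\#J(\bF_q)$. The scheme $Y$ is the fiber product of these two $Z$-schemes.
\end{proof}

From now on we take $k$ so large that all points of $Y$ are $k$-rational. To a point of $Y(A)$ we attach the flat bundles
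\begin{equation}\label{e:attached}
F^*\cL_{i+1}\otimes\cG_{H_i}\qquad(i\in\bZ/f\bZ).
\end{equation}
They are opers of degree $2p(g-1)-p(2g-2)=0$ with nilpotent $p$-curvature. By \eqref{e:Y2}, their Hodge lines are the $\cL_i$.

\subsection{The deformation rings}

Fix $y\in Y(k)$. Let $\overline{u}_i$ be its coordinates in $\bA^N$, with Teichm\"uller lifts $[\overline{u}_i]$, and let $\overline{\cV}_i$ be the bundles \eqref{e:attached}. By Proposition \ref{p:def}(i), the families $(X_i[u_i],\cV_i)_i$ in which $u_i$ lifts $\overline{u}_i$ and $\cV_i$ is an indigenous bundle lifting $\overline{\cV}_i$ are classified by a power series ring
\[
S_y=W\bigl[\bigl[\,u_i-[\overline{u}_i],\ s_i\ :\ i\in\bZ/f\bZ\,\bigr]\bigr].
\]
Here each $u_i$ stands for $3g-3$ variables and each $s_i$ for $5g-3$ variables. Thus $S_y$ is a coefficient ring, regular of dimension $1+f(8g-6)$.

Let $(\cV_i)_i$ be the universal family, and form $\bF^*\cV_{i+1}$ over $S_y$. By Proposition \ref{p:red} and \eqref{e:Y1}, its special fiber is isomorphic to $\overline{\cV}_i$. By Proposition \ref{p:def}(ii), the condition $\bF^*\cV_{i+1}\cong\cV_i$ is defined by $8g-6$ elements of the maximal ideal of $S_y$. Let
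\[
R_y
\]
be the quotient of $S_y$ by all these $f(8g-6)$ elements.

\begin{prop}\label{p:flat}
\leavevmode
\begin{itemize}
\item[(i)] There is an isomorphism $R_y/p\cong\cO_{Y,y}$.
\item[(ii)] The ring $R_y$ is a complete intersection, finite and flat over $W$.
\item[(iii)] For every coefficient ring $B$, the set of Frobenius-invariant liftings over $B$ is the disjoint union, over $y\in Y(k)$, of the sets of local $W$-homomorphisms $R_y\to B$.
\end{itemize}
\end{prop}

\begin{proof}
(i) Let $A$ be an Artinian local $k$-algebra. A local homomorphism $R_y\to A$ gives elements $u_i\in A^N$ and indigenous bundles $\cV_{i,A}$ on $X_{i,A}$, with Hodge lines $\cL_i$, such that $\cV_{i,A}\cong(\bF^*\cV_{i+1})_A$. By Proposition \ref{p:red}(i), we have $\cV_{i,A}\cong F^*\cL_{i+1}\otimes\cG_i$ for an FL-bundle $\cG_i$. So $\cG_i$ is an oper, and Proposition \ref{p:hasse} gives $\cG_i=\cG_{H_i}$ for a unique $H_i\in Z_{X_i}(A)$. Comparing Hodge lines gives \eqref{e:Y2}.

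We now know that every $\cV_{i,A}$ satisfies the hypothesis of Proposition \ref{p:red}(ii). That assertion gives \eqref{e:Y1}. We obtain a point of $Y(A)$ lifting $y$. It determines the $u_i$ and the $\cV_{i,A}$, and hence the homomorphism.

Conversely, take a point of $Y(A)$ lifting $y$. Its coordinates $u_i$ and its bundles \eqref{e:attached} define a homomorphism $S_y\to A$. By Proposition \ref{p:red} and \eqref{e:Y1}, we have $(\bF^*\cV_{i+1})_A\cong\cV_{i,A}$. So the homomorphism factors through $R_y$. The two constructions are mutually inverse and functorial in $A$.

(ii) By (i) and Lemma \ref{l:Y}, the ring $R_y/p$ is Artinian. It is the quotient of the regular local ring $S_y$ by $1+f(8g-6)=\dim S_y$ elements, namely the defining equations of $R_y$ followed by $p$. These elements therefore form a regular sequence. So $R_y$ is a complete intersection without $p$-torsion. It is $p$-adically complete and $R_y/p$ is finite, so it is finite over $W$.

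(iii) Given a Frobenius-invariant lifting over $B$, apply the first two paragraphs of the proof of (i) with $A=B/\fm_B$. They show that its reduction comes from a unique point $y$ of $Y$. The assertion now follows from the universal properties of $S_y$ and $R_y$, since $\bF^*$ commutes with change of coefficient ring.
\end{proof}

\subsection{$F$-isocrystals associated to Frobenius-invariant liftings}\label{ss:isoc}

Let $(\cX_i,\cV_i)_i$ be a Frobenius-invariant lifting over a coefficient ring $B$ that is finite over $W$. The curves $\cX_i$ and $X_i[0]_B$ agree modulo $p$. So we may transport $\cV_i$ to a flat bundle
\[
\cE_i:=\id^*_\crs\cV_i
\]
on $X_i[0]_B$. Since $X_i[0]$ is defined over $W(\bF_q)$, we may view $\cE_i$ as a crystal on $X_i/W(\bF_q)$ with an action of $B$.

The inclusions $F^*_\crs\cV_{i+1}\subseteq\bF^*\cV_{i+1}\cong\cV_i$ give $B$-linear isogenies
\begin{equation}\label{e:isog}
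F^*_\crs\cE_{i+1}\longrightarrow\cE_i .
\end{equation}
Composing $f$ of them, we get an isogeny $(F_q)^*_\crs\cE_i\to\cE_i$. A crystal with such a Frobenius structure defines a convergent $F$-isocrystal (cf.~\cite{Ber}, Th\'eor\`eme 2.4.2). So $\cE_i[1/p]$ is a convergent $F$-isocrystal on $X_i$ with an action of $B[1/p]$.

\begin{prop}\label{p:pure}
Let $B=\cO_K$. Then the isocrystal $\cE_i[1/p]$ is absolutely irreducible, and Frobenius has no nonzero fixed vector in
\[
H^1_{\mathrm{rig}}\bigl(X_i,\cEnd(\cE_i[1/p])\bigr)=H^1_{\mathrm{dR}}\bigl(X_i[0]_{\cO_K},\cEnd(\cE_i)\bigr)[1/p].
\]
\end{prop}

\begin{proof}
After enlarging $K$, a subobject of rank one would give, by rigid GAGA, a horizontal line subbundle of $\cV_i$ on the generic fiber of $\cX_i$. In characteristic zero such a subbundle has degree zero. It therefore maps trivially to the quotient of $\cV_i$ by its Hodge line, which has degree $1-g$. So it would be the Hodge line, which is not horizontal.

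We now use two published results. An absolutely irreducible $F$-isocrystal on a proper smooth curve over a finite field is pure after a constant twist (cf.~\cite{Abe}, Theorem 4.2.2; see also \cite{Ked2}, \S\S\,9--10). If an $F$-isocrystal on such a curve is pure of weight $0$, then its first rigid cohomology is pure of weight $1$ (cf.~\cite{Ked1}, Theorem 6.6.2). By the first result, $\cEnd(\cE_i[1/p])$ is pure of weight $0$. By the second, $1$ is not an eigenvalue of Frobenius on its first cohomology.
\end{proof}

\section{Proofs of the theorems}

Proposition \ref{p:flat} already gives the existence of liftings. To count them we need to know that $R_y$ is reduced.

\subsection{Reducedness of the deformation rings}

\begin{prop}\label{p:reduced}
For each $y\in Y(k)$, the algebra $R_y[1/p]$ is \'etale over $W[1/p]$.
\end{prop}

\begin{proof}
Let $\varepsilon^2=0$. It suffices to show that every $W$-homomorphism $\rho:R_y\to\overline{\bQ}_p[\varepsilon]$ takes values in $\overline{\bQ}_p$. We are free to compose $\rho$ with $\varepsilon\mapsto p^n\varepsilon$. Since $R_y$ is finite over $W$, we may thus assume that $\rho$ takes values in the coefficient ring $B:=\cO_K[\varepsilon]$ for some $K$.

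Let $(X_i[u_i],\cV_i)_i$ be the corresponding lifting over $B$, with crystals $\cE_i$. A superscript $0$ will denote reduction modulo $\varepsilon$. The sequence
\[
0\longrightarrow\cE_i^0\xrightarrow{\ \varepsilon\ }\cE_i\longrightarrow\cE_i^0\longrightarrow0
\]
is compatible with the Frobenius structures, because these are $B$-linear. So its class in $H^1_{\mathrm{dR}}(X_i[0]_{\cO_K},\cEnd(\cE_i^0))$ is fixed by Frobenius after inverting $p$. By Proposition \ref{p:pure}, this class is killed by a power of $p$.

The substitution $\varepsilon\mapsto p^n\varepsilon$ multiplies the class by $p^n$. We may therefore assume that $\cE_i\cong\cE_i^0\otimes_{\cO_K}B$ for all $i$. Proposition \ref{p:rigid} now gives $u_i=u_i^0$ and $\cV_i\cong\cV_i^0\otimes_{\cO_K}B$. By the universal property of $S_y$, the homomorphism $\rho$ takes values in $\cO_K$.
\end{proof}

\subsection{Proof of Theorem \ref{t:main}}

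By Propositions \ref{p:flat} and \ref{p:reduced}, the number of $W$-homomorphisms $R_y\to\overline{\bZ}_p$ equals the rank of $R_y$, which is the length of $\cO_{Y,y}$. By Proposition \ref{p:flat}(iii), these homomorphisms, for varying $y$, are exactly the Frobenius-invariant liftings over $\overline{\bZ}_p$. The type of a lifting is the family $(H_i)_i$ of coordinates of $y$. So Lemma \ref{l:Y} gives assertion (i). Assertion (ii) was proved in \S\,\ref{ss:isoc}.

For (iii), take two liftings over $\cO_K$, with crystals $\cE_i$ and $\widetilde{\cE}_i$, and suppose that $\cE_0[1/p]\cong\widetilde{\cE}_0[1/p]$. By \eqref{e:isog}, we have $\cE_i[1/p]\cong\widetilde{\cE}_i[1/p]$ for all $i$. Scale such an isomorphism so that it is integral and nonzero on the special fiber. The special fibers are indigenous bundles, so Lemma \ref{l:simple} shows that it is an isomorphism $\cE_i\cong\widetilde{\cE}_i$. In particular, the two liftings have the same type.

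If they also have the same residual coordinates $(\overline{u}_i)_i$, then they coincide by Proposition \ref{p:rigid}. So the liftings of a given type with given $(\overline{u}_i)_i$ have pairwise non-isomorphic isocrystals. By Lemma \ref{l:Y}, there are $\#J(\bF_q)\cdot\prod_im(H_i)$ of them. \qed

\subsection{Proofs of Theorems \ref{thmA} and \ref{thmB}}

Frobenius twist gives bijections between the sets $Z_{X_i}(\overline{k})$ that preserve $m$ and $e$. So the formula in Theorem \ref{thmB} follows by summing Theorem \ref{t:main}(i) over all types. Every $H$ occurs, because its twists form a type. For odd $p$, the numbers in (i) and (iii) agree, so a lifting is determined by its isocrystal. This proves Theorem \ref{thmB}.

Now let $p=2$, and let $H$ be a differential as in Theorem \ref{thmA}. It is a Hasse differential by \S\,\ref{ss:two}. Let $(H_i)_i$ be the family of its twists. Proposition \ref{p:two}(i) gives $\prod_im(H_i)=q^{2g-1-\gamma}$. The first part of Theorem \ref{thmA} then follows from Theorem \ref{t:main}(ii) and (iii), with $(\cX,\cV):=(\cX_0,\cV_0)$. The second part is Proposition \ref{p:two}(ii). \qed

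\section{Appendix (Crystalline pull-backs and deformations)}

Here $p$ is any prime and $B$ is a coefficient ring.

\subsection{Crystalline pull-backs}\label{ss:crys}

We recall the standard construction (cf.~\cite{BO}, \S\S\,4 and 6). Let $\cX$ and $\cX'$ be curves over $B$, and let $\mu:\cX\otimes B/p\to\cX'\otimes B/p$ be a morphism over $B/p$. Let $\cV'$ be a residually nilpotent flat bundle on $\cX'$. Locally $\mu$ has lifts $\phi_\alpha$. If $x'$ is a coordinate on $\cX'$, the formula
\begin{equation}\label{e:taylor}
\phi_\beta^*v\longmapsto\sum_{n\geq0}\frac{(\phi_\beta^*x'-\phi_\alpha^*x')^n}{n!}\,\phi_\alpha^*(\nabla_{\partial'}^nv)
\end{equation}
defines a horizontal isomorphism $\phi_\beta^*\cV'\to\phi_\alpha^*\cV'$. The coefficients are integral because $p^n/n!\in p\bZ_p$ for $n\geq1$. The series converges, also for $p=2$, because residual nilpotence implies that $\nabla_{\partial'}^n$ tends to zero $\fm_B$-adically.

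These isomorphisms are independent of the coordinate and satisfy the cocycle condition. They define a residually nilpotent flat bundle $\mu^*_\crs\cV'$ on $\cX$. The functor $\mu^*_\crs$ is exact. It is compatible with composition of morphisms and with change of coefficient ring.

\subsection{Deformation spaces}

\begin{prop}\label{p:def}
Let $\cX$ be a curve over $B$, and let $\overline{\cV}$ be an indigenous bundle on its special fiber.
\begin{itemize}
\item[(i)] The indigenous bundles lifting $\overline{\cV}$ over complete Noetherian local $B$-algebras are classified by a power series ring over $B$ in $5g-3$ variables.
\item[(ii)] Let $\cV$ and $\widetilde{\cV}$ be flat bundles on $\cX$ whose special fibers are isomorphic to $\overline{\cV}$. There is an ideal $I\subseteq\fm_B$, generated by $8g-6$ elements, such that for every local homomorphism $B\to A$ to a complete Noetherian local ring we have $\cV_A\cong\widetilde{\cV}_A$ if and only if $IA=0$.
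\end{itemize}
\end{prop}

\begin{proof}
By Lemma \ref{l:simple} and induction on the length of the base, the horizontal endomorphisms of any Artinian deformation of $\overline{\cV}$ are scalars. Hence automorphisms always lift. So it makes no difference whether we fix an identification of the special fiber, and isomorphisms modulo all powers of the maximal ideal can be chosen compatibly.

(i) Let $\cD_{\leq n}$ be the sheaf of crystalline differential operators of order at most $n$. An oper with Hodge line $\cL$ has underlying bundle $\cD_{\leq1}\otimes\cL$. Its connection amounts to a retraction $\cD_{\leq2}\otimes\cL\to\cD_{\leq1}\otimes\cL$. Locally this is a relation
\[
\nabla_\partial^2e=a\nabla_\partial e+be
\]
with arbitrary $a$ and $b$. The retractions form a torsor under $\cHom(\cT^2\otimes\cL,\cD_{\leq1}\otimes\cL)$, which is an extension of $\omega$ by $\omega^2$. The subsheaf $\omega^2$ changes $b$, while $a$ is the connection form on the determinant $\cL^2\otimes\cT$.

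Since $H^1(\omega^2)=0$, an indigenous bundle is given by three successive choices:
\begin{itemize}
\item[$\bullet$] a point $\cL$ of $\Pic^{g-1}$;
\item[$\bullet$] a connection on the line bundle $\cL^2\otimes\cT$, which has degree zero;
\item[$\bullet$] a point of a torsor under $H^0(\omega^2)$.
\end{itemize}
The second choice is a point in a fiber of the universal vector extension of the Jacobian (cf.~\cite{MM}). The three steps are smooth, of relative dimensions $g$, $g$ and $3g-3$. Completing the resulting smooth $B$-scheme at $\overline{\cV}$ gives (i).

(ii) Since automorphisms lift, Schlessinger's criterion \cite{Sch} shows that the deformations of $\overline{\cV}$ as a flat bundle on $\cX$ are pro-represented by a complete local $B$-algebra $T$. Its formation commutes with extension of the residue field. Its relative tangent space is $H^1_{\mathrm{dR}}(\cEnd(\overline{\cV}))$.

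The de Rham complex of $\cEnd(\overline{\cV})$ has Euler characteristic $-8(g-1)$. Its $H^0$ has dimension one. So does its $H^2$, by Serre duality, because the trace pairing on $\cEnd(\overline{\cV})$ is perfect in every characteristic. Hence the tangent space has dimension $8g-6$, and $T$ is a quotient of $B[[w_1,\dots,w_{8g-6}]]$. The two bundles give $B$-homomorphisms $r,\widetilde{r}:T\to B$. The ideal generated by the elements $r(w_j)-\widetilde{r}(w_j)$ has the required property.
\end{proof}

\subsection{The crystal determines the lifting}

The following statement is an integral analogue of Hejhal's theorem that a projective structure is locally determined by its monodromy (cf.~\cite{Hej}). The first-order computation in its proof is also the one by which Mochizuki recovers a lifting of the curve from a crystal in \cite{Mzk1}.

\begin{prop}\label{p:rigid}
Let $u,\widetilde{u}\in B^N$ be congruent modulo $\fm_B$. Let $\cV$ and $\widetilde{\cV}$ be residually nilpotent indigenous bundles on $X[u]$ and $X[\widetilde{u}]$. Suppose that their crystalline pull-backs to $X[0]_B$ along the identity are isomorphic. Then $u=\widetilde{u}$ and $\cV\cong\widetilde{\cV}$.
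\end{prop}

\begin{proof}
By compatibility with composition, $\id^*_\crs\widetilde{\cV}\cong\cV$ on $X[u]$. Let $\mathfrak{a}\subseteq\fm_B$ be the ideal generated by the entries of $\widetilde{u}-u$, and put $I:=p\mathfrak{a}$. The two curves coincide modulo $I$. So we can compute $\id^*_\crs\widetilde{\cV}$ with local isomorphisms $\phi_\alpha:X[u]\to X[\widetilde{u}]$ that are the identity modulo $I$.

Put $\delta_{\alpha\beta}:=\phi_\beta^*x-\phi_\alpha^*x\in I\cO$. Modulo $\fm_BI$, the cocycle $\delta_{\alpha\beta}\partial$ represents the difference of the two curves, namely
\begin{equation}\label{e:diff}
\pm\,\xi\bigl(p(\widetilde{u}-u)\bigr)\in H^1(X,\cT)\otimes I/\fm_BI .
\end{equation}
For $n\geq2$ we have $\delta_{\alpha\beta}^n/n!\in p\mathfrak{a}^2\cO\subseteq\fm_BI\cO$. Hence, modulo $\fm_BI$, the gluing \eqref{e:taylor} is $\phi_\beta^*v\mapsto\phi_\alpha^*v+\delta_{\alpha\beta}\,\phi_\alpha^*(\nabla_\partial v)$.

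Let $\widetilde{\cL}$ be the Hodge line of $\widetilde{\cV}$. The subbundles $\phi_\alpha^*\widetilde{\cL}$ glue modulo $I$, and they give the Hodge line of $\id^*_\crs\widetilde{\cV}$ over $B/I$. By the gluing formula and \eqref{e:KS}, the obstruction to lifting this line to $B/\fm_BI$ is the class \eqref{e:diff}. The obstruction vanishes, because $\id^*_\crs\widetilde{\cV}\cong\cV$ is indigenous and Hodge lines are unique.

Since $\xi$ is an isomorphism, we get $I=\fm_BI$. So $I=0$ by Nakayama's lemma, and $\mathfrak{a}=0$ because $B$ has no $p$-torsion. Thus $u=\widetilde{u}$, and $\widetilde{\cV}=\id^*_\crs\widetilde{\cV}\cong\cV$.
\end{proof}

\end{document}
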